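\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Ultraviolet and infrared finiteness of the Refined Gribov-Zwanziger theory in general covariant gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BRST-invariant Refined Gribov-Zwanziger action is known to be ultraviolet renormalizable in the linear covariant gauges, with a nonlinear renormalization of its Stueckelberg field. That field propagates as $1/p^4$, so this result does not yet imply that the Green functions exist. We prove to all orders that the gluon and ghost Green functions are free of both ultraviolet and infrared divergences at nonexceptional momenta. Only the renormalization constants of ordinary Yang-Mills theory are needed. The proof covers linear and nonlinear covariant gauges, including the Curci-Ferrari and maximal Abelian gauges. For Green functions involving the auxiliary fields, all infrared divergences factorize into a momentum-independent color matrix, which is the identity in the singlet channel. In the other channels the divergences are already present at one loop.
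\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a non-Abelian theory, a covariant gauge condition does not select a unique point on each gauge orbit \cite{Gribov}. In the Landau gauge, the infinitesimal copies are removed by integrating only over configurations whose Faddeev-Popov operator is positive. Zwanziger turned this restriction into a local and renormalizable action \cite{Zwanziger}. Adding the dimension-two condensates gives the Refined Gribov-Zwanziger (RGZ) action \cite{RGZ}.

The passage to other gauges relies on the gauge-invariant transverse field \cite{Exact,Local}
\begin{equation}
A^h_\mu=h^{-1}A_\mu h+h^{-1}\partial_\mu h\,,\qquad h=e^{-\xi}\,,\qquad \partial_\mu A^h_\mu=0\,,
\label{Ah}
\end{equation}
where $\xi$ is a dimensionless Stueckelberg field. Capri, Fiorentini, Pereira and Sorella proved that the resulting action is renormalizable in the linear covariant gauges \cite{CFPS}. Their counterterm is absorbed by five renormalization factors, a vacuum term, and a redefinition $\xi^a\to Z^{ab}(\xi)\xi^b$ containing infinitely many undetermined coefficients. The analysis was later extended to a fermionic horizon function \cite{Fermion}. It is also known that $(A^h)^2$ has the anomalous dimension of the Landau-gauge operator $A^2$ \cite{Amin}, and that the anomalous dimensions of the mass parameters do not depend on the gauge parameters \cite{Universal}.

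Two questions remain. The first concerns the infrared. For a gauge parameter $\alpha\neq0$ one has $\langle\xi\xi\rangle\propto\alpha/p^4$, and loop graphs diverge even at nonexceptional momenta. BRST-exact regulators were proposed in \cite{Local,Rxi}, and the renormalization of the one in \cite{Rxi} involves infinitely many gauge parameters. Correlators of BRST-invariant operators do not depend on the regulator \cite{Universal}; see \cite{Wu} for a recent one-loop scattering calculation. This argument does not apply to the gluon propagator or to other gauge-dependent functions, which are the quantities compared with lattice data. To our knowledge, no all-order result is available for them.

The second question concerns nonlinear gauges. The Curci-Ferrari and maximal Abelian gauges were left for future work in \cite{CFPS}. Ref.~\cite{Universal} states that the algebraic analysis can be repeated for a color-invariant family containing the former, and leaves open the gauges which break global color symmetry.

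This paper answers both questions. We show that the unregulated action, with its fields and parameters rescaled by the constants of \emph{ordinary massless Yang-Mills theory}, gives finite gluon and ghost Green functions. No renormalization of $\xi$ is needed. We also determine the infrared divergences of the Green functions containing $A^h$ and the localizing fields.

Several ideas are borrowed. The splitting of a gauge field into a fixed representative and a group element with BRST-exact action appears in \cite{Kondo}, and $A^h$ was used to relate different gauges in \cite{LKF}. The analogy between a $1/p^4$ gauge mode and a two-dimensional sigma model was noted in \cite{BGS}. We treat $\xi$ in the ultraviolet as in the sigma model \cite{BZL}, and the cancellation of its logarithms is the mechanism of Elitzur and David \cite{ED}. The RGZ theory requires a further step, because its massive loops could generate vertices such as $m^2(\partial\xi)^2$, which would cause power-like infrared divergences.

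Sect.~\ref{action} defines the action and states the result. Sect.~\ref{prelim} collects the tools and introduces suitable variables. The counterterms are determined in Sect.~\ref{UV}, and the regulator is removed in Sect.~\ref{IR}. An appendix shows that the same gluon and ghost functions follow from a polynomial action.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Refined Gribov-Zwanziger action in general covariant gauges}\label{action}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work with $SU(N)$ in $d=4-2\epsilon$ Euclidean dimensions. The generators are anti-Hermitian, $[t_a,t_b]=f^{abc}t_c$, and $D_\mu(A)=\partial_\mu+[A_\mu,\cdot\,]$. The scale of dimensional regularization is included in the loop measure. The Landau-gauge RGZ action of a field $B_\mu$ is
\begin{eqnarray}
S_L[B]&=&\int\dd^dx\,\Big\{\frac{1}{4g^2}F^a_{\mu\nu}(B)F^a_{\mu\nu}(B)+\tau\cdot\partial_\mu B_\mu+\bar\eta\cdot\partial_\mu D_\mu(B)\eta+\bar\varphi\,\partial_\mu D_\mu(B)\varphi-\bar\omega\,\partial_\mu D_\mu(B)\omega\nonumber\\
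&&\qquad-\gamma^2f^{abc}B^a_\mu(\varphi+\bar\varphi)^{bc}_\mu+\frac{m^2}{2g^2}B_\mu\cdot B_\mu-M^2(\bar\varphi\varphi-\bar\omega\omega)\Big\}\,,
\label{SL}
\end{eqnarray}
where $D_\mu$ acts on the first color index of $\varphi^{ab}_\nu$ and $\omega^{ab}_\nu$. We assume
\begin{equation}
M^2>0\,,\qquad m^2+M^2>0\,,\qquad m^2M^2+2g^2N\gamma^4>0\,.
\label{masses}
\end{equation}
The gluon denominator is then $(p^2+m^2)(p^2+M^2)+2g^2N\gamma^4=(p^2+m_+^2)(p^2+m_-^2)$ with $\mathrm{Re}\,m_\pm^2>0$. Complex conjugate poles are allowed.

The BRST operator acts as
\begin{equation}
sA_\mu=-D_\mu(A)c\,,\qquad sc=c^2\,,\qquad s\bar c=ib\,,\qquad sh=ch\,,
\end{equation}
and annihilates $b$, $A^h$ and the auxiliary fields in \eqref{SL}. The action under study is
\begin{equation}
S=S_L[A^h]+s\Psi\,,\qquad
\Psi=\int\dd^dx\;\bar c^a\Big(\partial_\mu A^a_\mu+\kappa^{abc}A^b_\mu A^c_\mu-\frac{ig^2}{2}\alpha^{ab}b^b+\lambda^{abc}\bar c^bc^c\Big)\,,
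\label{S}
\end{equation}
with $\alpha^{ab}$ symmetric. We require only that $\Psi$ be invariant under a subgroup $H\subset SU(N)$ which fixes no nonzero element of the Lie algebra. The linear covariant gauges ($\kappa=\lambda=0$, $\alpha^{ab}=\alpha\delta^{ab}$), for which \eqref{S} is the action of \cite{CFPS}, have $H=SU(N)$. So do the Curci-Ferrari gauges. For the maximal Abelian gauge, $H$ is the normalizer of the maximal torus: an element fixed by the torus lies in the Cartan subalgebra, and it vanishes if it is also fixed by the Weyl group.

Write the minimally renormalized action of ordinary Yang-Mills theory in the gauge $\Psi$ as
\begin{equation}
S_{\rm YM}[A_0;g_0]+s\Psi_0\,,\qquad g_0=Z_gg\,,\qquad A_0=z_AA\,,\qquad c_0=z_cc\,.
\label{YM}
\end{equation}
Here $z_A$ and $z_c$ are constant color matrices, $s$ has its standard form on the bare fields, and $\Psi_0$ contains the same types of monomials as $\Psi$. Let $z$ be the value of $z_A$ in the Landau gauge, usually written $Z_gZ_A^{1/2}$. Denote by $S_{L,0}$ the action \eqref{SL} after the replacements
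\begin{gather}
g\to Z_gg\,,\qquad \gamma^2\to z^{-1/2}\gamma^2\,,\qquad m^2\to Z_g^2z^{-1}m^2\,,\qquad M^2\to zM^2\,,\nonumber\\
(\tau,\bar\eta)\to z^{-1}(\tau,\bar\eta)\,,\qquad(\varphi,\bar\varphi,\omega,\bar\omega)\to z^{-1/2}(\varphi,\bar\varphi,\omega,\bar\omega)\,.
\label{Z}
\end{gather}
The bare action and its infrared-regulated version, with a regulator of the type used in \cite{Rxi,Universal}, are
\begin{equation}
S_0=S_{L,0}[A_0^h]+s\Psi_0\,,\qquad S_\sigma=S_0-\sigma^2\,s\!\int\dd^dx\;\bar c\cdot v(\xi)\,,
\label{S0}
\end{equation}
where $v(\xi)=\xi$ at tree level. Note that $S_0$ contains no undetermined function or constant.

We call $A,b,c,\bar c,sA,sc$ operators of type I, and $z^{-1}A_0^h,\tau,\eta,\bar\eta,\varphi,\bar\varphi,\omega,\bar\omega$ operators of type II. Consider a connected Green function of such operators at nonexceptional momenta, meaning that no nonempty proper subset of the momenta sums to zero. Let $G_\sigma$ be its value for $S_\sigma$, and $G$ its dimensionally regularized value for $S_0$. We shall prove the following at each loop order.

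\begin{itemize}
\item[(A)] There is a formal series $v(\xi)$ such that every $G_\sigma$ is finite at $d=4$ for $\sigma>0$.

\item[(B)] Suppose that all operators are of type I, or more generally that the color indices of the type II operators are contracted with an $SU(N)$-invariant tensor. Then $G$ is finite at $d=4$, and
\begin{equation}
G_\sigma=G+O(\sigma^2\ln^k\sigma)\,,
\label{B}
\end{equation}
with $k$ depending on the loop order. In particular, the limit does not involve $v$.

\item[(C)] In general, for each Laurent coefficient in $\epsilon$,
\begin{equation}
G_\sigma=W(\sigma)\,G+O(\sigma^2\ln^k\sigma)\,.
\label{C}
\end{equation}
The matrix $W$ acts on the color indices of the type II operators. It is independent of the momenta and depends on the operators only through that color representation. In a linear covariant gauge with $\alpha\neq0$, every nonsinglet channel present at tree level diverges as $\ln\sigma$ at one loop.
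\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness analysis: Preliminaries}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Known results}

The proof uses four established results.

\begin{itemize}
\item[(K1)] \emph{Dimensional regularization} \cite{BM,SC}. A Euclidean Feynman integral at nonexceptional momenta is a meromorphic function of $\epsilon$, also when it is infrared divergent. Propagators cancel against their inverses and scaleless integrals vanish. Local changes of variables therefore have unit Jacobian.

\item[(K2)] \emph{Minimal subtraction} \cite{BM,Collins,ZJ}. The counterterms of a power-counting renormalizable action are local pure poles of dimension four. They are polynomial in the masses and respect the linear symmetries. They make infrared-convergent Green functions finite, and they are the only local pure poles that do so. If the classical action, with sources for its nonlinear variations, solves a Slavnov-Taylor (Zinn-Justin) equation, so does the renormalized action. If mass terms break the equation, this holds after they are set to zero in both actions.

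\item[(K3)] \emph{The Landau-gauge theory} \cite{Zwanziger,RGZ}. Up to field-independent terms, the renormalized form of $S_L[B]$ is $S_{L,0}[zB]$. The renormalized BRST variations of $zB$ and $\eta$ are $-D(zB)\eta$ and $\eta^2$. See eqs.~(54)--(57) and (67) of \cite{RGZ}.\footnote{The action of \cite{RGZ} has an additional vertex $\partial\bar\omega\,[D\eta,\varphi]$. It raises the $\eta$-ghost number, and no vertex lowers it, so it does not occur in graphs which conserve that number.}

\item[(K4)] \emph{Expansion by subgraphs} \cite{Smirnov}. Let $\Gamma$ be a graph with fixed nonexceptional Euclidean momenta. Let each line be either heavy, with a fixed mass, or light, with a mass that is zero or proportional to $\sigma$. As $\sigma\to0$,
\begin{equation}
F_\Gamma\sim\sum_{\Gamma'}F_{\Gamma/\Gamma'}\circ\mathbb{T}F_{\Gamma'}\,.
\label{exp}
\end{equation}
The subgraph $\Gamma'$ contains all heavy lines and has all external vertices in one component. Once these vertices are identified, each component is one-particle irreducible in its light lines. The operator $\mathbb T$ Taylor-expands the integrand in the light masses and in the loop momenta of $\Gamma/\Gamma'$. For each Laurent coefficient in $\epsilon$, a sufficiently high truncation leaves a remainder smaller than any given power of $\sigma$.\footnote{The theorem is stated for real masses. In the Schwinger representation on which it rests, heavy masses enter only through the damping factor $\exp(-\sum_lt_lm_l^2)$, so the same estimates apply for $\mathrm{Re}\,m_l^2>0$.}
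\end{itemize}

A \emph{tadpole} will mean a line of identically zero momentum whose removal disconnects the graph. The part that it cuts off vanishes by $H$ invariance, Lorentz invariance or ghost number. Such graphs are omitted as usual.

\subsection{Orbit variables and infrared power counting}\label{weights}

We replace $(A,c)$ by the elementary fields $B=A^h$ and $\psi=s\xi$. Then
\begin{equation}
A_\mu=hB_\mu h^{-1}+h\partial_\mu h^{-1}\,,\qquad c=(sh)h^{-1}
\label{comp}
\end{equation}
are local composite operators, and by (K1) the Green functions are unchanged. We refer to the fields in $S_L[B]$ as Landau fields, and to $(\xi,\psi,\bar c,b)$ as orbit fields. The BRST operator is now linear,
\begin{equation}
s\xi=\psi\,,\qquad s\bar c=ib\,,
\label{slin}
\end{equation}
and the parameters $m,M,\gamma$ occur only in quadratic terms of $S_L$.

The field $\tau$ occurs in no vertex, and shifting it absorbs the mixing term $ib\cdot\partial B$. Internal lines therefore do not mix the two sets of fields. The nonzero orbit propagators are
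\begin{equation}
\langle\xi^a\xi^b\rangle=\frac{g^2\alpha^{ab}}{(p^2+\sigma^2)^2}\,,\qquad
\langle b^a\xi^b\rangle\,,\ \langle\bar c^a\psi^b\rangle\ \propto\ \frac{\delta^{ab}}{p^2+\sigma^2}\,.
\label{orbit}
\end{equation}
The theory is power-counting renormalizable with the dimensions in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c||c|c|c|c||c|c|c|c|c|c|c|c|}
\hline
&$B$&$\tau$&$\eta$&$\bar\eta$&$\varphi,\bar\varphi$&$\omega,\bar\omega$&$\xi$&$\psi$&$\bar c$&$b$&$\Omega$&$j$&$L$&$\ell$&$P$&$K$&$\Xi$&$\Lambda$\\
\hline\hline
Dimension&1&2&0&2&1&1&0&0&2&2&3&3&4&4&4&4&3&4\\
$c$-ghost number&0&0&0&0&0&0&0&1&$-1$&0&$-1$&0&$-2$&$-1$&$-1$&0&0&0\\
$\eta$-ghost number&0&0&1&$-1$&0&0&0&0&0&0&0&0&0&0&$-1$&$-1$&$-1$&$-2$\\
Infrared weight&2&&0&2&2&&0&0&2&2&&&&&&&&\\
\hline
\end{tabular}
\caption{Quantum numbers of the fields and of the sources introduced in Sect.~\ref{sources}.}
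\label{tab}
\end{table}

Each propagator among $B,\varphi,\bar\varphi,\omega,\bar\omega$ is a sum of terms $q(p^2)\delta_{\mu\nu}$ and $q(p^2)p_\mu p_\nu/p^2$. Here $q$ is rational, with poles only at $-M^2$ and $-m_\pm^2$. Subtracting $q(0)p_\mu p_\nu/p^2$ from the second kind of term leaves only massive denominators. The light lines are thus the orbit lines, the $\eta$ line, and projector lines $p_\mu p_\nu/p^2$. All other lines are heavy, and all heavy lines carry Lorentz vector indices.

A light line with ends $X,Y$ is homogeneous in $(p,\sigma)$ of degree $w_X+w_Y-4$, where $w$ is the infrared weight in Table~\ref{tab}. Let a set of light lines become soft, and shrink the rest of the graph to points. Since the momenta are nonexceptional, all external operators fall into one point. The weight of a point is the sum of the weights of its soft legs, plus one for each soft momentum and two for each factor $\sigma^2$. With $I$ soft lines and $V$ points besides the external one, there are $I-V$ soft loops. The region therefore has degree
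\begin{equation}
\Delta=w_{\rm ext}+\sum_{v=1}^{V}(w_v-4)\,.
\label{Delta}
\end{equation}

An internal point with only Landau legs has $w_v\ge4$. Indeed, $\bar\eta$ enters every vertex through $\partial_\mu\bar\eta$, which has weight three. A point with ghost legs contains this factor, and its Lorentz index needs a partner. A point without ghost legs has at least two vector legs, since a single leg would be a tadpole.

For fixed $\sigma>0$ only Landau lines are singular at zero momentum. If any of them is soft, then $w_{\rm ext}>0$, because each $\eta$ leg is accompanied by an $\bar\eta$ leg. Hence $\Delta>0$, and the regulated theory is infrared convergent.

\subsection{External sources and additional symmetries}\label{sources}

Two further nilpotent operators multiply $h$ from the right. The first is global,
\begin{equation}
rh=-h\zeta\,,\qquad r\zeta=\zeta^2\,,
\end{equation}
with $\zeta$ a constant ghost. It rotates all color indices of the Landau fields. The second is the BRST operator of the Landau sector,
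\begin{equation}
\hat sh=-h\eta\,,\qquad \hat sB_\mu=-D_\mu(B)\eta\,,\qquad \hat s\eta=\eta^2\,,\qquad \hat s\bar\eta=\tau\,.
\end{equation}
Both anticommute with $s$. By \eqref{comp}, both leave all type I operators invariant. On $\xi$ they act as $R^i_a(\xi)\theta^a$, with $\theta=\zeta$ or $\theta=\eta$, where
\begin{equation}
R^i_a\frac{\partial h}{\partial\xi^i}=-ht_a\,,\qquad R^i_a=\delta^i_a+O(\xi)\,.
\label{R}
\end{equation}

We introduce doublets of sources, $s\Omega=j$, $sL=\ell$, $sP=K$, and $s$-invariant sources $\Xi,\Lambda$. For either choice of $\theta$, the complete action is
\begin{equation}
\Sigma=S_L[B]+\int\dd^dx\,(\Xi\cdot\hat sB+\Lambda\cdot\hat s\eta)
+s\Big[\Psi+\int\dd^dx\,\big(\Omega\cdot A+L\cdot c-\sigma^2\bar c\cdot\xi+P_iR^i_a\theta^a\big)\Big]\,.
\label{Sigma}
\end{equation}
The sources $j,\Omega,\ell,L$ generate $A,sA,c,sc$. The sources $K$ and $P$ generate the variations of $\xi$ and $\psi$. For $\theta=\zeta$ they carry $\zeta$-ghost number $-1$ in place of $\eta$-ghost number.

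%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ward identities and determination of the renormalized action}\label{UV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Sigma^{\rm ren}$ be $\Sigma$ plus its minimal counterterms to all orders. It obeys the following constraints.
\begin{itemize}
\item[(i)] It is invariant under $s$, $H$ and Lorentz transformations, and it conserves the ghost numbers.
\item[(ii)] The counterterms do not contain $\tau$. They contain $\bar\eta,\bar\varphi,\bar\omega$ only through derivatives, because every vertex does.
\item[(iii)] The mass-independent counterterms contain as many fields $\varphi,\omega$ as fields $\bar\varphi,\bar\omega$. Only the $\gamma^2$ term violates this rule.
\item[(iv)] For $\theta=\zeta$ and $\sigma=\Xi=\Lambda=0$, the Slavnov-Taylor equation of $r$ holds.
\item[(v)] For $\theta=\eta$, the Slavnov-Taylor equation of $\hat s$ holds when all masses and the fields $\varphi,\bar\varphi,\omega,\bar\omega$ are set to zero. In this case the $\varphi$ and $\omega$ loops cancel, so the counterterms are those of the $\hat s$-invariant theory without these fields.
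\end{itemize}

\subsection{Consequences of the linear constraints}

The orbit fields and their sources form doublets of the linear operator $s$. An $s$-invariant local functional therefore equals its value at vanishing doublets plus a local $s$-exact term \cite{PS}:
\begin{equation}
\Sigma^{\rm ren}=\Sigma_L^{\rm ren}+s\Theta\,.
\label{split}
\end{equation}
The functional $\Theta$ is obtained by replacing, one at a time, the second member of a doublet by the first. Its counterterms thus inherit (ii) and (iii).

Set the doublet sources to zero and write $\Theta=\Theta_2+\Theta_{\rm int}$, where $s\Theta_2$ yields the propagators \eqref{orbit}. At fixed Landau fields,
\begin{equation}
\frac{\dd}{\dd t}\int[\dd\xi\,\dd\psi\,\dd\bar c\,\dd b]\;e^{-s(\Theta_2+t\Theta_{\rm int})}
=-\int[\dd\xi\,\dd\psi\,\dd\bar c\,\dd b]\;s\Big(\Theta_{\rm int}\,e^{-s(\Theta_2+t\Theta_{\rm int})}\Big)=0\,.
\label{unity}
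\end{equation}
The orbit integral is thus equal to one. The Green functions of the Landau fields, which are finite, are then those of $\Sigma_L^{\rm ren}$ alone. By the uniqueness in (K2), $\Sigma_L^{\rm ren}$ is the action given in (K3).

The functional $\Theta$ has dimension four and $c$-ghost number $-1$. Each of its monomials contains one of $\bar c,\Omega,L,\ell,P$, so the remaining factor has dimension at most two. This has three consequences.
\begin{itemize}
\item A mass parameter can only multiply $\bar c$ times a function of $\xi$.
\item The fields $\varphi,\bar\varphi,\omega,\bar\omega$ are absent. By (ii) and (iii) they would occur in a pair such as $\partial\bar\varphi\,\varphi$, of dimension three.
\item The field $\eta$ occurs only with $P$. Otherwise it would need $\partial\bar\eta$, $\Xi$, $\Lambda$ or $K$, all of dimension at least three.
\end{itemize}
Hence
\begin{eqnarray}
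\Theta&=&\int\dd^dx\,\Big\{\bar c^a\Big[\mathcal F^a(B,\xi)+a^{ab}(\xi)b^b+l^{ab}_i(\xi)\bar c^b\psi^i+u^a(\xi)-\sigma^2v^a(\xi)\Big]\nonumber\\
&&\qquad+\,\Omega^a_\mu\mathcal A^a_\mu(B,\xi)+L^ae^a_i(\xi)\psi^i+P_iR^i_{0a}(\xi)\theta^a\Big\}\,.
\label{Theta}
\end{eqnarray}
Here $\mathcal F$ and $\mathcal A$ are local expressions of dimension two and one, and $u$ is linear in $m^2,M^2,\gamma^2$. By adding $s$-exact terms to $\Theta$, we have removed the term linear in $\ell$ and made $a^{ab}$ symmetric. For either choice of $\theta$, the matrix $R_0$ equals $R$ plus loop corrections, so it is invertible as a formal series.

\subsection{Consequences of the nonlinear identities}

The action $\Sigma^{\rm ren}$ is linear in the sources. Each Slavnov-Taylor equation therefore says that the transformation defined by the source terms is nilpotent and leaves the rest of the action invariant.

In (iv), select the terms linear in $b$ and in the masses. They give $R^i_{0c}\,\partial u^a/\partial\xi^i=0$, so $u$ is constant. It is also $H$-invariant, and therefore
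\begin{equation}
u=0\,.
\end{equation}
The RGZ masses thus do not enter the gauge-fixing term, even in a nonlinear gauge.

In (v), the renormalized transformation is, with $B_0=zB$,
\begin{equation}
\hat s_0B_0=-D(B_0)\eta\,,\qquad \hat s_0\eta=\eta^2\,,\qquad \hat s_0\xi^i=R^i_{0a}\eta^a\,,\qquad \hat s_0\psi=-s\hat s_0\xi\,.
\end{equation}
Its nilpotency on $\xi$ means that the vector fields $R_{0a}$ have the same commutation relations as the $R_a$. This is the integrability condition of the system
\begin{equation}
R^i_{0a}\frac{\partial h_0}{\partial\xi^i}=-h_0t_a\,,\qquad h_0(0)=1\,.
\end{equation}
There is therefore a unique formal solution $h_0=e^{-\xi_0(\xi)}$. The series $\xi_0$ differs from $\xi$ by pure poles, and by uniqueness it is $H$-covariant. Define
\begin{equation}
A_0=h_0B_0h_0^{-1}+h_0\partial h_0^{-1}\,,\qquad c_0=(sh_0)h_0^{-1}\,.
\end{equation}
The map $(B,\xi,\psi)\mapsto(A_0,\xi_0,c_0)$ is local and invertible, and $s$ has its standard form in the new variables. The operator $\hat s_0$ leaves $A_0$ and $c_0$ fixed and shifts $\xi_0(x)$ by $R(\xi_0)\eta(x)$.

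At $\sigma=P=K=0$, the functional $s\Theta$ is $\hat s_0$-invariant and does not contain $\eta$. Since $\eta(x)$ is arbitrary,
\begin{equation}
\frac{\delta(s\Theta)}{\delta\xi_0(x)}\bigg|_{A_0,c_0}=0\,.
\end{equation}
The coefficients of $j$ and $\ell$ in this equation give, by dimension and ghost number,
\begin{equation}
\mathcal A=z_A^{-1}A_0\,,\qquad e\psi=z_c^{-1}c_0\,,
\end{equation}
with constant matrices $z_A,z_c$. The coefficient of $bb$ shows that $a^{ab}$ is constant. The coefficients of $b$ and $b\bar c$ then show that $\mathcal F$ is a polynomial in $A_0$ and $\partial A_0$, and that $l\psi$ is a constant tensor times $c_0$. These terms form a gauge fermion $\Psi_0$ with the same types of monomials as $\Psi$.

Finally, $\xi$ is only an integration variable, so we may rename $\xi_0$ as $\xi$ and re-express $v$ accordingly. The renormalized action is then $S_\sigma$ of eq.~\eqref{S0}. This proves (A), except for the identification of $z_A,z_c,\Psi_0$ with the Yang-Mills data \eqref{YM}, which is made in Sect.~\ref{ident}.

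%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removal of the infrared regulator}\label{IR}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $S_\sigma$ in orbit variables, treat the counterterms as vertices, and apply \eqref{exp} to the finitely many graphs of a given loop order. Summing over graphs gives
\begin{equation}
G_\sigma\sim\big\langle\,\mathcal C\;e^{-\mathcal V}\,\big\rangle_{\rm soft}\,.
\label{EFT}
\end{equation}
Here $\mathcal C$ is the sum of the components of $\Gamma'$ that contain the external operators, and $-\mathcal V$ is the sum of the other components, including single vertices. Both are local series in the light fields, their derivatives and $\sigma^2$. The average consists of connected vacuum graphs with light lines.

Since $\sigma$ is the only scale of these graphs, each term is proportional to $\sigma^{\Delta-2n\epsilon}$, where $\Delta$ is given by \eqref{Delta} and $n$ is the number of soft loops. We must therefore control the vertices of $\mathcal V$ of weight less than four, and the part of $\mathcal C$ of weight zero.

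\subsection{A Ward identity for constant backgrounds}

Set $\sigma=0$ and shift $\xi$ and $b$ by constants $\hat\xi$ and $\hat b$, treated as formal parameters. Couple the external operators to sources $y_ke^{ip_kx}$ with $y_k^2=0$. Write the resulting action as $\frac12\Phi\mathcal K\Phi+S_{\rm int}$, where $\Phi$ denotes all fields and $\mathcal K$ is the free kinetic operator. Let $-U(\hat\xi,\hat b;y)$ be the sum of the connected vacuum graphs without tadpoles, per unit volume. Since the momenta are nonexceptional, $U$ consists of a $y$-independent term and a term proportional to the product of all $y_k$. We may assume that this product has vanishing ghost numbers.

Let $\rho^I_a$ be the variation of $\Phi^I$ under the global right rotation generated by $t_a$. The invariance of $S_0$ reads
\begin{equation}
\int\dd^dx\;\rho^I_a(\mathcal K\Phi)_I+\int\dd^dx\;\rho^I_a\frac{\delta S_{\rm int}}{\delta\Phi^I}=T_aS_{\rm int}\,,
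\label{inv}
\end{equation}
where $T_a$ rotates the sources of the type II operators. Insert \eqref{inv} into the connected graphs without tadpoles. The right-hand side gives $T_aU$.

In the first term on the left, $\mathcal K$ cancels the propagator attached to it. If that line returns to $\rho$, the integral is scaleless. Otherwise the result cancels a graph of the second term. The only graphs of the second term that survive are those in which the cancelled line would have been a tadpole. They factorize into $\langle\rho^I_a\rangle$ times the derivative of $U$ with respect to a constant value of $\Phi^I$.

For the Landau fields, $\rho$ is linear and the background is zero, so $\langle\rho\rangle=0$. For $\psi$ it vanishes by ghost number, while $b$ and $\bar c$ do not transform. Thus
\begin{equation}
\bar R^i_a\,\frac{\partial U}{\partial\hat\xi^i}=T_aU\,,\qquad \bar R^i_a=\big\langle R^i_a(\hat\xi+\xi)\big\rangle\,.
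\label{WI}
\end{equation}
The matrix $\bar R$ is invertible as a formal series. At $y=0$ the right-hand side vanishes, and hence
\begin{equation}
\frac{\partial}{\partial\hat\xi^i}\,U(\hat\xi,\hat b;0)=0\,.
\label{WI1}
\end{equation}
Let $C(\hat\xi)$ be the coefficient of $\prod_ky_k$ in $-U$ at $\hat b=0$, so that $C(0)=G$. Eqs.~\eqref{WI} and \eqref{WI1} give
\begin{equation}
\bar R^i_a(\hat\xi)\,\frac{\partial C}{\partial\hat\xi^i}=T_aC\,,
\end{equation}
with $\bar R$ taken at $\hat b=y=0$. Integrating along the ray from the origin,
\begin{equation}
C(\hat\xi)=\mathcal U(\hat\xi)\,G\,,\qquad
\mathcal U(\hat\xi)=\mathrm P\exp\int_0^1\dd t\;\hat\xi^i\,(\bar R^{-1})^a_i(t\hat\xi)\,T_a\,.
\label{WI2}
\end{equation}

These identities apply directly to \eqref{EFT}. For constant soft fields $\xi,b$ and at order $\sigma^0$, the graphs of $\mathcal V$ and $\mathcal C$ differ from those of $U$ and $C$ only by graphs with a heavy tadpole. Those vanish, because heavy fields are Lorentz vectors and the background is scalar.

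\subsection{Absence of vertices of weight less than four}

The orbit propagators and the interaction are invariant under the linear transformation \eqref{slin}. The conditions which select $\Gamma'$ do not distinguish between orbit lines, all of which are light. Therefore $s\mathcal V=0$ and, as in \eqref{split},
\begin{equation}
\mathcal V=\mathcal V_L+s\Theta'\,,
\end{equation}
where $\mathcal V_L$ contains only Landau fields. By Sect.~\ref{weights}, its vertices have weight at least four.

The operator $s$ preserves weights, and every monomial of $\Theta'$ contains $\bar c$, of weight two. In a monomial of weight less than four, the remaining factor has weight at most one. It contains no $\bar c$, $b$, $\bar\eta$, vector field or $\sigma^2$. Ghost numbers then exclude $\psi$ and $\eta$, and Lorentz invariance excludes a single derivative. The only candidate is
\begin{equation}
s\int\dd^dx\;\bar c\cdot u'(\xi)=\int\dd^dx\,\big(ib\cdot u'(\xi)-\bar c\cdot su'(\xi)\big)\,.
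\end{equation}
Now $iu'(\hat\xi)$ is the coefficient of $\hat b$ in $U(\hat\xi,\hat b;0)$. It is constant by \eqref{WI1}, and it vanishes by $H$ invariance. Thus every vertex of $\mathcal V$ has weight at least four.

\subsection{The limit $\sigma\to0$}

It follows that $\Delta\ge w_{\rm ext}\ge0$ in \eqref{EFT}. Terms with odd $\Delta$ vanish, since they are vacuum integrals with an odd number of momenta. Terms with $\Delta\ge2$ are $O(\sigma^2\ln^k\sigma)$.

A term with $\Delta=0$ uses only the weight-four part $\mathcal V_4$ of $\mathcal V$ and the weight-zero part of $\mathcal C$. By ghost number the latter depends only on the undifferentiated field $\xi$, so it equals $C(\xi)$. Eq.~\eqref{WI2} then gives \eqref{C}, with
\begin{equation}
W(\sigma)=\big\langle\,\mathcal U(\xi(0))\;e^{-\mathcal V_4}\big\rangle_{\rm soft}\,.
\end{equation}

Under the hypothesis of (B), the generators $T_a$ act as zero. Then $\mathcal U=W=1$, and \eqref{B} holds for each Laurent coefficient. By (A), $G_\sigma$ has no poles. The pole coefficients of $G$ do not depend on $\sigma$ and tend to zero with it, so they vanish. This proves (B).

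At tree level $\bar R=R$, and \eqref{R} gives $\mathcal U=\exp(\xi^aT_a)$. With \eqref{orbit},
\begin{equation}
W=1+\frac{g^2}{2}\,\alpha^{ab}\,T_aT_b\int\frac{\dd^dq}{(2\pi)^d}\frac{1}{(q^2+\sigma^2)^2}+\dots
\end{equation}
In a linear covariant gauge and in a channel where $T_aT_a=-C_R$, this yields
\begin{equation}
G_\sigma^{\rm 1\,loop}=\frac{\alpha g^2C_R}{32\pi^2}\,\ln\sigma^2\;G^{\rm tree}+O(1)\,,
\label{log}
\end{equation}
which completes (C).

For example, the mixed propagator $\langle A^a_\mu\varphi^{bc}_\nu\rangle$ is proportional to $\gamma^2f^{abc}$ at tree level, so \eqref{log} applies with $C_R=N$. It has no limit for $\alpha\gamma\neq0$. A rescaling of the fields cannot repair this, because $\langle AA\rangle$ and $\langle\varphi\varphi\rangle$ already have finite nonzero limits. The restriction in (B) is therefore necessary.

\subsection{Identification of the renormalization factors}\label{ident}

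Take operators of type I and let $m,M,\gamma,\sigma$ tend to zero at the same rate. In \eqref{exp} all lines are now light, with weights equal to the dimensions in Table~\ref{tab}. Components of $\Gamma'$ that contain loops but no external momenta are scaleless. The soft vertices are therefore the original ones, which have weight four when masses are counted. The weight-zero part of $\mathcal C$ is constant by \eqref{WI2}, whose derivation did not use the values of the masses.

Hence $G_\sigma$ tends to the Green function of $S_0$ with all masses zero, and the latter has no poles. In this massless theory the $\varphi$ and $\omega$ loops cancel. The integral over $(\xi,\eta,\bar\eta,\tau)$ at fixed $A_0$ equals one, by the argument \eqref{unity} with $\hat s$ in place of $s$. What remains is $S_{\rm YM}[z_AA;g_0]+s\Psi_0$.

This action differs from the classical Yang-Mills action by local pure poles, and it gives finite Green functions, including insertions of $sA$ and $sc$. By the uniqueness in (K2), it is the action \eqref{YM}. The proof of (A), (B) and (C) is complete.

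As a check, take a linear covariant gauge and put $a=g^2N/16\pi^2$. The textbook value $Z_A=1+(\frac{13}{6}-\frac\alpha2)a/\epsilon$ gives $z_A/z=1-a\alpha/4\epsilon$. In orbit variables,
\begin{equation}
A_\mu=B_\mu+D_\mu(B)\xi-\tfrac12[\xi,D_\mu(B)\xi]+\dots\,,
\end{equation}
and at lowest order $\partial_\mu D_\mu(B)\xi$ is Gaussian white noise of variance $g^2\alpha$. The ultraviolet poles linear in a transverse $B$ are
\begin{equation}
\big\langle[\xi,[B_\mu,\xi]]\big\rangle=\frac{a\alpha}{\epsilon}B_\mu\,,\qquad
\big\langle[\xi,\partial_\mu\xi]\big\rangle=-\frac{a\alpha}{2\epsilon}B_\mu\,.
\end{equation}
Thus $\langle A_0\rangle=(1-a\alpha/4\epsilon)B_0$, as required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The gluon and ghost Green functions of the BRST-invariant RGZ theory exist to all orders in every gauge of the class \eqref{S}. They can be computed from $S_0$ in dimensional regularization, without an infrared regulator and without renormalizing the Stueckelberg field. All the required constants are those of ordinary Yang-Mills theory, in the chosen gauge and in the Landau gauge. Nonsinglet mixed functions such as $\langle A\varphi\rangle$ behave differently: their ultraviolet divergences are removed, but they retain the infrared factor $W$.

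Eq.~\eqref{unity} also shows that the vacuum energy, the gap equations and the gauge-invariant correlators are those of the Landau gauge. This extends the universality found in \cite{Universal} to gauges without global color invariance.

The results are perturbative and concern pure gauge theory. The infrared analysis uses \eqref{masses}, which excludes the unrefined point $m=M=0$. In the maximal Abelian gauge we have used the horizon function built from $A^h$. Its relation to the horizon function built from the Faddeev-Popov operator of that gauge \cite{MAG} is a separate question.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A polynomial form of the action}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For Green functions of type I, the Stueckelberg field can be eliminated. We trade $h$ for a flat connection, as is done for sigma models in \cite{FT}. The horizon term then resembles the background-covariant one of \cite{KR}. All quantities below are bare.

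Let $k_\mu$ be an independent connection, let $\nabla_\mu$ be its covariant derivative acting on every color index, and put
\begin{equation}
Y_\mu=A_\mu-k_\mu\,,\qquad E_\nu=\nabla_\mu F_{\mu\nu}(k)-\nabla_\nu\nabla_\mu Y_\mu\,.
\end{equation}
With a multiplier $\pi_\nu$ and ghosts $\chi_\nu,\bar\chi_\nu$, define
\begin{eqnarray}
S_{\rm pol}&=&S_{\rm YM}+s\Psi+\int\dd^dx\,\Big\{\pi\cdot E+\bar\chi\cdot\frac{\delta E}{\delta k}\chi+\bar\varphi\,\nabla_\mu\big(\nabla_\mu\varphi+[Y_\mu,\varphi]\big)-\bar\omega\,\nabla_\mu\big(\nabla_\mu\omega+[Y_\mu,\omega]\big)\nonumber\\
&&\qquad-\gamma^2f^{abc}Y^a_\mu(\varphi+\bar\varphi)^{bc}_\mu+\frac{m^2}{2g^2}Y_\mu\cdot Y_\mu-M^2(\bar\varphi\varphi-\bar\omega\omega)\Big\}\,,
\end{eqnarray}
where the commutator with $Y$ acts on the first color index. This action is local and at most quartic, and all the added fields have dimension one. The integral is gauge invariant when $k$ transforms as a connection and the other added fields transform covariantly.

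Since $E_\nu=\partial^2k_\nu-\partial_\nu\partial_\mu A_\mu$ plus nonlinear terms, the equation $E=0$ has a unique solution $k[A]$ as a formal series in $A$. Integration over $(k,\pi,\chi,\bar\chi)$ substitutes this solution, with the ghosts cancelling the Jacobian. In the same way, integration over $(\xi,\tau,\eta,\bar\eta)$ in $S_0$ substitutes the solution $h[A]$ of $\partial_\mu A^h_\mu=0$.

The connection $k=h\partial h^{-1}$ built from $h[A]$ is flat, and it satisfies
\begin{equation}
Y_\mu=hA^h_\mu h^{-1}\,,\qquad\nabla_\mu Y_\mu=h(\partial_\mu A^h_\mu)h^{-1}=0\,.
\end{equation}
It therefore equals $k[A]$. Rotating both color indices of $\varphi,\bar\varphi,\omega,\bar\omega$ with $h$ has unit Jacobian, and it turns $\nabla$ into $\partial$ and $Y$ into $A^h$. Hence $S_{\rm pol}$ and $S_0$ have the same type I Green functions, and these are finite by (B). We make no claim about Green functions of $k,\pi,\chi,\bar\chi$.

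\end{document}
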